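\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Ruelle spectrum via the five lemma]{Ruelle spectrum of linear
pseudo-Anosov maps via the five lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

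\begin{document}

\begin{abstract}
Faure, Gou\"ezel and Lanneau showed that the Ruelle resonances of a linear
pseudo-Anosov map, with their multiplicities, can be read from its action on
cohomology. We give a short proof of this theorem, which uses neither
quasi-compactness nor the dynamics of translation flows. The composition
operator acts on $1$-forms as two rescaled copies of itself. Combined with a de
Rham theorem for one space of distributions, this gives the existence of the
resonances by induction on their size, and their multiplicities by an Euler
characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, statements of results}

\subsection*{Ruelle resonances}
For a sufficiently chaotic map, the correlations of smooth observables behave
like sums of exponentials, up to errors of arbitrarily small exponential order.
The bases of these exponentials are the Ruelle resonances.

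\begin{definition}
\label{def:spectrum}
Let $T$ preserve a probability measure $\nu$, and let $\cC$ be a space of
bounded functions. Let $\Lambda\subset\{0<\abs{z}\leq 1\}$ have no accumulation
point except possibly $0$. Then $\Lambda$ is the \emph{Ruelle spectrum} of $T$
on $\cC$ if there are nonzero bilinear forms of finite rank $c_{\alpha,j}$, for
$\alpha\in\Lambda$ and $0\leq j\leq N_\alpha$, such that for all $\phi,f\in\cC$
and $\epsilon>0$
\begin{equation}
\label{eq:expansion}
  \int \phi\cdot f\circ T^n\,\dd\nu
  =\sum_{\abs{\alpha}\geq\epsilon}\ \sum_{j\leq N_\alpha}
  \alpha^n n^j c_{\alpha,j}(\phi,f)+o(\epsilon^n).
\end{equation}
The \emph{multiplicity} of the resonance $\alpha$ is the rank of $c_{\alpha,0}$.
\end{definition}

The coefficients of such an expansion are unique. The usual way to obtain it is
to make $f\mapsto f\circ T$ act quasi-compactly on Banach spaces of
distributions in which $\cC$ is dense, see~\cite{BT,GL}. In that case
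$c_{\alpha,0}(\phi,f)=\langle\Pi_\alpha f,\phi\rangle$, where $\Pi_\alpha$ is
the spectral projection. The multiplicity above is then the dimension of the
generalized eigenspace, which is the convention of~\cite{FGL}.

\subsection*{Linear pseudo-Anosov maps}
Let $(M,\Sigma)$ be a compact connected translation surface of genus $g$ and
area $1$. Thus $\Sigma$ is finite, the surface $M^*=M-\Sigma$ has charts $(x,y)$
that differ by translations, and near each point of $\Sigma$ the surface is a
finite ramified cover of the plane. The charts make $M$ a closed Riemann
surface, on which $\dd x$ and $\dd y$ are smooth closed forms. A \emph{linear
pseudo-Anosov map preserving orientations} is a homeomorphism $T$ of $M$ with
$T(\Sigma)=\Sigma$ which is affine in the charts, with derivative
$\operatorname{diag}(\lambda,\lambda^{-1})$ for some $\lambda>1$. It preserves
Lebesgue measure.

All functions and cohomology groups will be complex. The classes of $\dd x$ and
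$\dd y$ are eigenvectors of $T^*$ on $H^1(M)$, for the eigenvalues $\lambda$ and
$\lambda^{-1}$. Let $\mu_1,\dotsc,\mu_{2g-2}$ be the other eigenvalues, repeated
according to algebraic multiplicity. They are the eigenvalues on the orthogonal
of these two classes for the intersection form. It is classical that
$\lambda^{-1}<\abs{\mu_i}<\lambda$, see~\cite{Thurston}. We need this only to
know that none of the numbers $\lambda^{-n}\mu_i$ below is equal to $1$.

\begin{thm}[Faure--Gou\"ezel--Lanneau~\cite{FGL}]
\label{thm:main}
The map $T$ has a Ruelle spectrum on $\cC=C_c^\infty(M-\Sigma)$ for Lebesgue
measure. It consists of the simple resonance $1$ and of the numbers
$\lambda^{-n}\mu_i$, for $n\geq1$ and $1\leq i\leq 2g-2$. The pair $(n,i)$
contributes $n$ to the multiplicity of $\lambda^{-n}\mu_i$, and the
contributions of pairs giving the same number add up.
\end{thm}

Our purpose is to give a simpler proof of this theorem. It also covers the
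linear pseudo-Anosov maps that do not preserve orientations, see
Section~\ref{sec:orientations}. We do not revisit the applications to invariant
distributions and to the cohomological equation given in~\cite{FGL}.

\subsection*{Earlier proofs and related work}
The proof in~\cite{FGL} first establishes quasi-compactness on a scale of
anisotropic Banach spaces, through compact embeddings and a Lasota--Yorke
inequality. It then constructs and classifies the vertically invariant
eigendistributions, integrating them along dense leaves. The multiplicities come
from a duality between two scales of spaces, which is delicate at the
singularities. Forni~\cite{Forni} gave a second derivation. It starts from the
solution of the cohomological equation for the translation
flow~\cite{Forni97,MMY} and from his theory of basic currents~\cite{Forni02}.

From~\cite{FGL} we keep the use of distributions that are regular in the
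vertical direction, the commutation relations with the two derivatives, and the
idea of cutting neighborhoods of singularities into half-planes. The link between
resonances and closed currents is central in both proofs. That the whole complex
of resonant forms computes de Rham cohomology, and hence has a known Euler
characteristic, was shown for Anosov and Morse--Smale flows by Dang and
Rivi\`ere~\cite{DR}; see also Dyatlov--Zworski~\cite{DZ}. Arguments of this type
are used for Anosov maps by Butterley--Kiamari--Liverani~\cite{BKL} and
Galli~\cite{Galli}, and for twisted transfer operators of linear pseudo-Anosov
maps by Artigiani--Castorrini--Ravotti--Tumarkin~\cite{ACRT}. In these works the
discreteness of the spectrum is obtained beforehand, from the analytic theory of
anisotropic spaces. What seems to be new here is that the de Rham complex itself
produces the discreteness.

\subsection*{A sketch of the proof}
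Write $\cT f=f\circ T$. We use a single space of distributions $\cB$, stable
under both derivatives, on which the iterates of $\cT$ are obviously bounded.
The forms with coefficients in $\cB$ make up a complex
$\Omega^0\to\Omega^1\to\Omega^2$, and we check that its cohomology is that of
$M$. This is the only analytic step, and it involves no dynamics.

There are now two descriptions of $T^*$ on $\Omega^1$. By the de Rham theorem, it
is assembled from its actions on $\Omega^0$ and $\Omega^2$, which are copies of
$\cT$, and from finite-dimensional pieces. In the basis $(\dd x,\dd y)$, it is
$\lambda\cT\oplus\lambda^{-1}\cT$. So if $\cT$ has finitely many spectral values
of modulus $>r$, then so does $\lambda\cT$, which means that $\cT$ has finitely
many of modulus $>r/\lambda$. Starting from $r>1$, one reaches every radius. The
rigorous form of this step is the five lemma. Comparing dimensions in the two
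descriptions gives, for the multiplicity $d(\alpha)$,
\[
  d(\alpha/\lambda)-2d(\alpha)+d(\lambda\alpha)
  =\dim H^1(M)_\alpha-\dim H^0(M)_\alpha-\dim H^2(M)_\alpha,
\]
where the index $\alpha$ denotes the generalized eigenspace. This recurrence
determines $d$. Its left side is a second difference, which explains why the
multiplicities grow linearly.

\subsection*{Organization of the paper}
Section~\ref{sec:space} introduces $\cB$ and proves the de Rham theorem.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:spectrum}, and
Section~\ref{sec:orientations} adds the signs needed in the general case. Besides
the five lemma and the Banach--Steinhaus theorem, we use three textbook facts
(see~\cite{deRham}).
\begin{enumerate}
\item[(F1)] The cohomology of a manifold is computed by its complex of currents.
\item[(F2)] On a connected oriented surface, a smooth compactly supported
$2$-form of integral $0$ has a smooth compactly supported primitive.
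\item[(F3)] On a closed Riemannian surface, a closed $1$-form $\omega$ of class
$L^2$ is the sum of a harmonic form and of $\dd v$, where the $L^2$ norms of the
harmonic form and of the function $v$ are at most $C\norm{\omega}_{L^2}$.
\end{enumerate}

\section{A functional space on translation surfaces}
\label{sec:space}

\subsection{The space and its de Rham complex}
Let $L_h=\partial_x$ and $L_v=\partial_y$. Derivatives are taken in the sense of
distributions on $M^*$, and $\norm{\cdot}$ is the $L^2$ norm for Lebesgue
measure. Let
\[
  \cA=\{u\in L^2 : L_v^j u\in L^2\text{ for all }j\geq 0\}.
\]
This is a Fr\'echet space for the seminorms $\norm{L_v^ju}$. Our space of
distributions on $M^*$ is
\[
  \cB=\bigcup_{m\geq0}\pi_m(\cA^{m+1}),\qquad\text{where }
  \pi_m(u_0,\dotsc,u_m)=\sum_{k=0}^m L_h^k u_k.
\]
We need no topology on $\cB$. A subset of $\cB$ is called \emph{bounded} if, for
some $m$, it is the image under $\pi_m$ of a bounded subset of $\cA^{m+1}$.
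Finite sums and finite unions of bounded sets are bounded, and the pairing with a
fixed $\phi\in\cC$ is bounded on every bounded set. A linear map is called
bounded if it sends bounded sets to bounded sets. For instance, $L_h$ and $L_v$
are bounded maps from $\cB$ to itself.

The relations $\cT L_h=\lambda^{-1}L_h\cT$ and $L_v\cT=\lambda^{-1}\cT L_v$ give
$\norm{L_v^j\cT u}=\lambda^{-j}\norm{L_v^ju}$ and
\begin{equation}
\label{eq:lift}
  \cT\pi_m=\pi_m\widetilde\cT,\qquad\text{where }
  \widetilde\cT(u_0,\dotsc,u_m)=(\cT u_0,\lambda^{-1}\cT u_1,\dotsc,
  \lambda^{-m}\cT u_m).
\end{equation}
Hence $\cT$ and $\cT^{-1}$ are bounded on $\cB$. Moreover, \emph{$\widetilde\cT$
increases none of the seminorms $\norm{L_v^ju_k}$}.

Consider the spaces of currents on $M^*$
\[
  \Omega^0=\cB,\qquad \Omega^1=\cB\,\dd x\oplus\cB\,\dd y,\qquad
  \Omega^2=\cB\,\dd x\wedge\dd y,
\]
and let $Z$ be the space of closed elements of $\Omega^1$. A set of forms is
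bounded if their coefficients are. For any of these spaces $V$, and for
finite-dimensional $V$, we denote by $\ell^\infty(V)$ the space of bounded
sequences $(v_n)_{n\in\Z}$ in $V$.

\begin{prop}
\label{prop:deRham}
There are exact sequences
\begin{gather}
  0\longrightarrow H^0(M)\longrightarrow\Omega^0
  \overset{\dd}{\longrightarrow}Z\longrightarrow H^1(M)\longrightarrow0,
  \label{eq:seq1}\\
  0\longrightarrow Z\longrightarrow\Omega^1\overset{\dd}{\longrightarrow}
  \Omega^2\longrightarrow H^2(M)\longrightarrow0,
  \label{eq:seq2}
\end{gather}
whose arrows are bounded and commute with $T^*$. They remain exact when every
space $V$ is replaced by $\ell^\infty(V)$.
\end{prop}

The rest of this section is devoted to the proof.

\subsection{Local lemmas}
A \emph{rectangle} is an open subset of $M^*$ identified by a translation chart
with a product $I\times J$ of bounded open intervals. Its boundary may contain
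singularities. For each such interval $I$ we fix $\rho_I\in C_c^\infty(I)$ with
integral $1$.

Cover $M$ by finitely many open sets $U$, each of which is either a square in
$M^*$ or a finite cover of a square ramified over its center, the preimage of the
center being the only singularity in $U$. We arrange that each singularity lies
in just one $U$. Use on $U$ the coordinates $(x,y)$ of the square, with the origin
at the center. The components of $U\cap\{x\neq0\}$ and of $U\cap\{y\neq0\}$ are
rectangles, and they cover $U$ minus its center. Therefore \emph{$M^*$ is a
finite union of rectangles}.

\begin{lem}
\label{lem:partition}
There are finitely many rectangles $R$ and functions $\chi_R$, with
$\sum\chi_R=1$ almost everywhere, such that $u\mapsto\chi_Ru$ is continuous from
$\cA$ to the closure of $C_c^\infty(R)$ in $\cA$. In particular, $\cC$ is dense
in $\cA$.
\end{lem}
\begin{proof}
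Take a smooth partition of unity with $\psi_U$ compactly supported in $U$. Each
$\psi_U$ is constant near each singularity, so all the $L_v^j\psi_U$ are bounded.
For each component $R$ of $U\cap\{x\neq0\}$, set $\chi_R=1_R\psi_U$.

Let $u\in\cA$. On $R$, the function $\psi_Uu$ vanishes near the two horizontal
sides, and the $L^2$ norms of its vertical derivatives are controlled by the
seminorms of $u$. Multiply it by cutoff functions of $x$ alone, which commute with
$L_v$, and then mollify. This yields $u_k\in C_c^\infty(R)$ with
$L_v^ju_k\to L_v^j(\psi_Uu)$ in $L^2(R)$ for every $j$. The sequence $u_k$ is
Cauchy in $\cA$, and its limit is $\chi_Ru$.
\end{proof}

\begin{lem}
\label{lem:regularity}
If $b\in\cB$ and $L_hb\in\cA$, then $b\in\cA$. If $b$ stays bounded in $\cB$ and
$L_hb$ stays bounded in $\cA$, then $b$ stays bounded in $\cA$.
\end{lem}
\begin{proof}
Write $b=\sum_{k\leq m}L_h^ku_k$. On a rectangle $R=I\times J$, let
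$F(x,y)=\int_{\inf I}^x(L_hb)(t,y)\,\dd t$, so that
$\norm{F}_{L^2(R)}\leq\abs{I}\,\norm{L_hb}$. The distribution $b-F$ on $R$ is
annihilated by $L_h$. It is therefore equal to its horizontal average against
$\rho_I$:
\[
  b-F=\sum_{k\leq m}(-1)^k\int_I\rho_I^{(k)}(t)\,u_k(t,y)\,\dd t
  -\int_I\rho_I(t)F(t,y)\,\dd t.
\]
The right side is in $L^2(R)$. As finitely many rectangles cover $M^*$, we get
$b\in L^2$ and $\norm{b}\leq C_m(\norm{L_hb}+\sum_k\norm{u_k})$. Now apply this
estimate to $L_v^jb=\sum_kL_h^kL_v^ju_k$, for every $j$.
\end{proof}

Recall that the $L^2$ norm of a $1$-form on a surface is conformally invariant.
So $a\,\dd x+b\,\dd y$ is of class $L^2$ for a smooth conformal metric on $M$
exactly when $a,b\in L^2$.

\begin{lem}
\label{lem:removable}
Let $\omega$ be a $1$-form of class $L^2$ with $\dd\omega=h\,\dd x\wedge\dd y$ on
$M^*$, where $h\in L^2$. Then this equality holds between currents on $M$. In
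particular, $\int h=0$.
\end{lem}
\begin{proof}
Let $N_\epsilon$ be the flat $\epsilon$-neighborhood of $\Sigma$, whose area is
$O(\epsilon^2)$. Choose $\theta_\epsilon\in\cC$ with values in $[0,1]$, equal to
$1$ outside $N_\epsilon$, and with flat gradient $O(1/\epsilon)$. Then
$\norm{\dd\theta_\epsilon}$ is bounded. For $\phi\in C^\infty(M)$, testing the
equation against $\theta_\epsilon\phi$ gives
\[
  \int\theta_\epsilon\phi h\,\dd x\wedge\dd y
  +\int\theta_\epsilon\,\dd\phi\wedge\omega
  =-\int\phi\,\dd\theta_\epsilon\wedge\omega.
\]
The right side is $O(\norm{\omega}_{L^2(N_\epsilon)})$, so it tends to $0$ with
$\epsilon$. The left side converges by dominated convergence, and the claim
follows. Taking $\phi=1$ gives $\int h=0$.
\end{proof}

\subsection{Computation of the cohomology}

\begin{proof}[Proof of Proposition~\ref{prop:deRham}]
To get exactness for bounded sequences, we check along the way that bounded sets
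in the kernel of an arrow have bounded lifts under the preceding arrow. We will
use that every element of $\cB$ can be written $u+L_hw$ with $u\in\cA$ and
$w\in\cB$. If the element stays bounded, then $u$ and $w$ can be chosen to stay
bounded in $\cA$ and $\cB$. Fix $\theta\in\cC$ with integral $1$.

\medskip
\emph{The sequence~\eqref{eq:seq1}.} Since $M^*$ is connected, the kernel of
$\dd$ in $\Omega^0$ is the space $H^0(M)$ of constants. Pairing with $\theta$
shows that a set of constants which is bounded in $\cB$ is bounded in $\C$.

Choose a space $\cH$ of smooth closed $1$-forms, compactly supported in $M^*$,
which maps isomorphically to $H^1(M)$. To obtain it, take smooth representatives
of a basis and subtract, near each singularity, the differential of a truncated
local primitive. Note that $\cH\subset Z$.

Let $\omega=a\,\dd x+b\,\dd y\in Z$, and write $a=u+L_hw$. The form
\[
  \omega'=\omega-\dd w=u\,\dd x+b'\,\dd y,\qquad b'=b-L_vw\in\cB,
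\]
is closed, so $L_hb'=L_vu\in\cA$. Lemma~\ref{lem:regularity} gives $b'\in\cA$. By
Lemma~\ref{lem:removable}, $\omega'$ is a closed $L^2$ form on $M$. Apply (F3) for
a smooth conformal metric, and replace the harmonic form by the cohomologous
element of $\cH$. This gives
\[
  \omega'=\eta+\dd v,\qquad \eta=\eta_x\,\dd x+\eta_y\,\dd y\in\cH,\qquad
  \norm{\eta}+\norm{v}\leq C\norm{\omega'},
\]
where we used that Lebesgue measure has a bounded density with respect to the
smooth area. Since $L_vv=b'-\eta_y\in\cA$, we have $v\in\cA$. Altogether,
\begin{equation}
\label{eq:hodge}
  \omega=\eta+\dd(w+v),\qquad\eta\in\cH,\quad w+v\in\cB.
\end{equation}
If $\omega$ stays bounded, then so do $u$, $w$, $b'$, $\eta$ and $v$ in turn.

By (F1), the closed current $\omega$ has a class in $H^1(M^*)$, and
by~\eqref{eq:hodge} it is the restriction of $[\eta]\in H^1(M)$. The restriction
map $H^1(M)\to H^1(M^*)$ is injective and commutes with $T^*$. Hence
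$\omega\mapsto[\eta]$ is a well defined bounded linear map $Z\to H^1(M)$, which
commutes with $T^*$ and vanishes on $\dd\Omega^0$. The space $\cH$ provides a
section. On the kernel, \eqref{eq:hodge} provides primitives, which stay bounded
if $\omega$ does.

\medskip
\emph{The sequence~\eqref{eq:seq2}.} Exactness at $Z$ and at $\Omega^1$ is the
definition of $Z$. Identify $H^2(M)$ with $\C$ by integration, and define
$\Omega^2\to\C$ by
\[
  (u+L_hw)\,\dd x\wedge\dd y\longmapsto\int u\qquad(u\in\cA,\ w\in\cB).
\]
This is well defined: if $u+L_hw=0$, then $w\in\cA$ by
Lemma~\ref{lem:regularity}, and $\int u=0$ by Lemma~\ref{lem:removable} applied
to $w\,\dd y$. The map is bounded, commutes with $T^*$ and has the section
$c\mapsto c\,\dd x\wedge\dd y$. It vanishes on $\dd\Omega^1$, because
\[
  \dd\bigl((u+L_hw)\,\dd x+b\,\dd y\bigr)
  =\bigl(-L_vu+L_h(b-L_vw)\bigr)\,\dd x\wedge\dd y
\]
and $\int L_vu=0$ by Lemma~\ref{lem:removable} applied to $u\,\dd x$.

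It remains to find primitives on the kernel, which we do as in the usual proof of
(F2). Let $R=I\times J$ be a rectangle from Lemma~\ref{lem:partition}. For
$u\in C_c^\infty(R)$, put $\bar u(y)=\int_Iu(t,y)\,\dd t$ and
\[
  G_Ru=\Bigl(\int_{\inf I}^x\bigl(u(t,y)-\rho_I(t)\bar u(y)\bigr)\,\dd t\Bigr)\dd y
  -\rho_I(x)\Bigl(\int_{\inf J}^y\bigl(\bar u(s)-\rho_J(s){\textstyle\int}u\bigr)
  \,\dd s\Bigr)\dd x.
\]
This form is smooth and compactly supported in $R$, and
\[
  \dd G_Ru=\bigl(u-\rho_I(x)\rho_J(y){\textstyle\int}u\bigr)\,\dd x\wedge\dd y.
\]
The $j$-th vertical derivatives of its coefficients have $L^2$ norm at most
$C_j\sum_{i\leq j}\norm{L_v^iu}$. So $G_R$ extends continuously to the closure of
$C_c^\infty(R)$ in $\cA$, with values in $\cA\,\dd x\oplus\cA\,\dd y$, and the
formula for $\dd G_Ru$ persists. By (F2), there is a smooth form $\beta_R$ with
compact support in $M^*$ such that
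$\dd\beta_R=(\rho_I(x)\rho_J(y)-\theta)\,\dd x\wedge\dd y$. The operator
\[
  Gu=\sum_R\Bigl(G_R(\chi_Ru)+\bigl({\textstyle\int}\chi_Ru\bigr)\beta_R\Bigr)
\]
is then continuous from $\cA$ to $\cA\,\dd x\oplus\cA\,\dd y$, and
$\dd Gu=(u-\theta\int u)\,\dd x\wedge\dd y$. When $\int u=0$, we obtain
\[
  (u+L_hw)\,\dd x\wedge\dd y=\dd(Gu+w\,\dd y),
\]
and this primitive stays bounded if $u$ and $w$ do.
\end{proof}

\section{The Ruelle spectrum of maps preserving orientations}
\label{sec:spectrum}

\subsection{Discreteness of the spectrum}
We need a way to say that an operator has no spectrum on a circle, which behaves
well in exact sequences. We use the classical characterization of hyperbolicity
by bounded solutions of an inhomogeneous equation, which goes back to
Perron~\cite{Perron} (see also Mather~\cite{Mather}). In what follows, $V$ is one
of the spaces in Proposition~\ref{prop:deRham}, and $A$ is an automorphism of $V$
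such that $A$ and $A^{-1}$ are bounded.

\begin{definition}
For $r>0$, the operator $A$ is \emph{$r$-hyperbolic} if the map
\[
  \Delta_r:(v_n)_{n\in\Z}\longmapsto(v_n-r^{-1}Av_{n-1})_{n\in\Z}
\]
is a bijection of $\ell^\infty(V)$.
\end{definition}

In finite dimension, this holds as soon as $A$ has no eigenvalue of modulus $r$:
one inverts $\Delta_r$ by a geometric series, in $r^{-1}A$ for the small
eigenvalues and in $rA^{-1}$ for the large ones. A direct sum is $r$-hyperbolic
exactly when both summands are. For $c>0$, the operator $cA$ is $r$-hyperbolic
exactly when $A$ is $(r/c)$-hyperbolic.

Define two $A$-invariant subspaces of $V$ by
\[
  V_r^s=\{v:(r^{-n}A^nv)_{n\geq0}\text{ is bounded}\},\qquad
  V_r^u=\{v:(r^{-n}A^nv)_{n\leq0}\text{ is bounded}\}.
\]

\begin{lem}
\label{lem:splitting}
If $A$ is $r$-hyperbolic, then $V=V_r^s\oplus V_r^u$. If in addition $V_r^u$ is
finite-dimensional, it is the sum of the generalized eigenspaces of $A$ in $V$
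for the eigenvalues of modulus $>r$.
\end{lem}
\begin{proof}
If $v\in V_r^s\cap V_r^u$, then $(r^{-n}A^nv)_{n\in\Z}$ is in the kernel of
$\Delta_r$, so $v=0$. Given any $v\in V$, let $(w_n)$ be the preimage under
$\Delta_r$ of the sequence equal to $v$ at $n=0$ and to $0$ elsewhere. Then
$w_n=r^{-1}Aw_{n-1}$ for $n\neq0$, so $w_0\in V_r^s$ and $w_{-1}\in V_r^u$. The
equation at $n=0$ reads $v=w_0-r^{-1}Aw_{-1}$, which proves the splitting.

A generalized eigenvector for an eigenvalue of modulus $>r$ belongs to $V_r^u$.
An eigenvector for an eigenvalue of modulus $\leq r$ belongs to $V_r^s$, hence not
to $V_r^u$. This gives the second assertion.
\end{proof}

Let us call $r>0$ \emph{regular} if none of the numbers $\lambda^nr$, $n\geq0$, is
the modulus of an eigenvalue of $T^*$ on $H^0(M)\oplus H^1(M)\oplus H^2(M)$. This
excludes only countably many values.

\begin{prop}
\label{prop:induction}
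Let $r$ be regular. On each space $V$ in~\eqref{eq:seq1} and~\eqref{eq:seq2}, the
operator $T^*$ is $r$-hyperbolic and $V_r^u$ is finite-dimensional. The spaces
$V_r^u$ form two exact sequences. Moreover, $\cB_r^u=0$ if $r>1$.
\end{prop}
\begin{proof}
Denote by $P(r)$ the assertion that $\cT$ is $r$-hyperbolic on $\cB$ and that
$\cB_r^u$ is finite-dimensional.

\emph{$P(r)$ holds for $r>1$.} Let $(w_n)\in\ell^\infty(\cB)$, and write
$w_n=\pi_m\tilde w_n$ with $(\tilde w_n)$ bounded in $\cA^{m+1}$. Since
$\widetilde\cT$ increases no seminorm, the series
$\tilde v_n=\sum_{i\geq0}r^{-i}\widetilde\cT^i\tilde w_{n-i}$ converges and defines
a bounded sequence. By~\eqref{eq:lift}, $(\pi_m\tilde v_n)$ is a preimage of
$(w_n)$ under $\Delta_r$. If $(v_n)$ is in the kernel of $\Delta_r$, then
$v_n=r^{-i}\cT^iv_{n-i}$. As $(\cT^iv_{n-i})_{i\geq0}$ is bounded
by~\eqref{eq:lift}, testing against $\phi\in\cC$ and letting $i\to\infty$ gives
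$v_n=0$. Finally, \eqref{eq:lift} shows that $\cB_r^s=\cB$, so $\cB_r^u=0$.

\emph{If $r$ is regular, $P(r)$ implies the proposition for $r$.} On $\Omega^0$
and $\Omega^2$, the operator $T^*$ is a copy of $\cT$. So $\Delta_r$ is bijective
on $\ell^\infty(\Omega^0)$ and $\ell^\infty(\Omega^2)$, and also on the three
spaces $\ell^\infty(H^i(M))$ since $r$ is regular. It commutes with the arrows of
the two exact sequences of Proposition~\ref{prop:deRham}. The five lemma applied
to the first one shows that $\Delta_r$ is bijective on $\ell^\infty(Z)$. Applied
to the second one, it then shows that $\Delta_r$ is bijective on
$\ell^\infty(\Omega^1)$.

Every space therefore splits as $V_r^s\oplus V_r^u$. The arrows are bounded and
commute with $T^*$, so they respect the splittings, and the spaces $V_r^u$ form
exact sequences. It follows that $Z_r^u$, and then $(\Omega^1)_r^u$, are
finite-dimensional.

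\emph{The proposition for $r$ implies $P(r/\lambda)$.} We have
\begin{equation}
\label{eq:diagonal}
  T^*(a\,\dd x+b\,\dd y)=\lambda(\cT a)\,\dd x+\lambda^{-1}(\cT b)\,\dd y.
\end{equation}
Thus $\lambda\cT$ is a direct summand of an $r$-hyperbolic operator, and $\cT$ is
$(r/\lambda)$-hyperbolic. Moreover, $\cB_{r/\lambda}^u\,\dd x$ is contained in the
finite-dimensional space $(\Omega^1)_r^u$.

If $r$ is regular, so are all the $\lambda^nr$ with $n\geq 0$, and they exceed $1$
for large $n$. A descending induction on $n$ concludes the proof.
\end{proof}

For $\alpha\neq0$, let $E_\alpha$ be the generalized eigenspace of $\cT$ in $\cB$,
and let $d(\alpha)=\dim E_\alpha$. We have shown that, for regular $r$, the space
$\cB_r^u=\bigoplus_{\abs{\alpha}>r}E_\alpha$ is finite-dimensional, and that
$d(\alpha)=0$ for $\abs{\alpha}>1$.

\subsection{Asymptotics of correlations}

\begin{prop}
\label{prop:correlations}
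The map $T$ has a Ruelle spectrum on $\cC$, in which each $\alpha\neq0$ has
multiplicity $d(\alpha)$.
\end{prop}
\begin{proof}
Given $\epsilon>0$, choose a regular $r<\epsilon$. Let $\Pi$ be the projection on
$E=\cB_r^u$ along $\cB_r^s$, and let $\Pi_\alpha$ be its component in $E_\alpha$.
For $f\in\cB$ and $\phi\in\cC$, the definition of $\cB_r^s$ gives
\begin{equation}
\label{eq:remainder}
  \langle\cT^nf,\phi\rangle=\langle\cT^n\Pi f,\phi\rangle+O(r^n).
\end{equation}
On $E_\alpha$, write $\cT=\alpha\exp(K_\alpha)$ with $K_\alpha$ nilpotent.
Then~\eqref{eq:remainder} yields the expansion~\eqref{eq:expansion}, with
\[
  c_{\alpha,j}(\phi,f)=\frac1{j!}\langle K_\alpha^j\Pi_\alpha f,\phi\rangle.
\]
By uniqueness of the coefficients, these forms do not depend on
$r<\abs{\alpha}$.

We claim that $\Pi(\cC)=E$. Since $\cC$ separates the elements of $E_\alpha$, it
will follow that $c_{\alpha,j}$ has the same rank as $K_\alpha^j$. In particular,
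$c_{\alpha,0}$ has rank $d(\alpha)$, and the nonzero forms $c_{\alpha,j}$ are
those with $j$ up to some $N_\alpha$. This will prove the proposition.

Choose a basis $(e_i)$ of $E$ and functions $\phi_i\in\cC$ dual to it. The map
$Qf=\sum_i\langle f,\phi_i\rangle e_i$ is the identity on $E$,
so~\eqref{eq:remainder} gives $Q\cT^nf=\cT^n\Pi f+O(r^n)$ in $E$. All eigenvalues
of $\cT$ on $E$ have modulus $>r$. Therefore
\[
  \Pi f=\lim_{n\to\infty}(\cT|_E)^{-n}Q\cT^nf\qquad\text{for all }f\in\cB.
\]
Thus $\Pi\pi_m:\cA^{m+1}\to E$ is a pointwise limit of continuous linear maps on a
Fr\'echet space, and it is continuous by the Banach--Steinhaus theorem. It sends
the subspace $\cC^{m+1}$, which is dense by Lemma~\ref{lem:partition}, into
$\Pi(\cC)$, which is closed as $\dim E<\infty$. Its whole range is then contained
in $\Pi(\cC)$. Since $m$ is arbitrary, $\Pi(\cC)=\Pi(\cB)=E$.
\end{proof}

\subsection{The multiplicities}

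\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to compute $d$. Fix $\alpha\neq0$ and a regular $r<\abs{\alpha}$. The
finite-dimensional exact sequences of Proposition~\ref{prop:induction} remain
exact on the generalized eigenspaces $V_\alpha$ of $T^*$. Taking alternating sums
of dimensions and eliminating $\dim Z_\alpha$, we get
\begin{equation}
\label{eq:euler}
  \sum_{i=0}^2(-1)^i\dim\Omega^i_\alpha=\sum_{i=0}^2(-1)^i\dim H^i(M)_\alpha.
\end{equation}
The spaces $\Omega^0_\alpha$ and $\Omega^2_\alpha$ have dimension $d(\alpha)$,
while $\Omega^1_\alpha=E_{\alpha/\lambda}\,\dd x\oplus E_{\lambda\alpha}\,\dd y$
by~\eqref{eq:diagonal}. Let $\delta$ be the indicator function of $\{1\}$, and let
$m(\alpha)$ be the number of indices $i$ with $\mu_i=\alpha$. Then $H^0(M)_\alpha$
and $H^2(M)_\alpha$ have dimension $\delta(\alpha)$, and $H^1(M)_\alpha$ has
dimension $\delta(\alpha/\lambda)+\delta(\lambda\alpha)+m(\alpha)$. In terms of
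$e=d-\delta$, the equality~\eqref{eq:euler} becomes
\[
  e(\alpha/\lambda)-2e(\alpha)+e(\lambda\alpha)=m(\alpha).
\]
Replace $\alpha$ by $\lambda^n\alpha$, multiply by $n$ and sum over $n\geq1$. As
$e$ vanishes outside the closed unit disk, the sum is finite, and its left side
telescopes to $e(\alpha)$. Hence
\[
  d(\alpha)=\delta(\alpha)+\sum_{n\geq1}n\,m(\lambda^n\alpha).
\]
Together with Proposition~\ref{prop:correlations}, this is the theorem.
\end{proof}

\section{When orientations are reversed or do not exist}
\label{sec:orientations}

We finally recover the two other descriptions of the spectrum given
in~\cite[Section~6]{FGL}.

\subsection{Orientable foliations}
Let $(M,\Sigma)$ still be a translation surface, but allow the derivative of $T$
to be $\operatorname{diag}(\epsilon_h\lambda,\epsilon_v\lambda^{-1})$ with
$\epsilon_h,\epsilon_v\in\{\pm1\}$. Denote the eigenvalues of $T^*$ on $H^1(M)$ by
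$\epsilon_h\lambda$, $\epsilon_v\lambda^{-1}$ and $\mu_1,\dotsc,\mu_{2g-2}$.

\begin{thm}
\label{thm:signs}
The Ruelle spectrum of $T$ on $C_c^\infty(M-\Sigma)$, listed with multiplicities,
consists of $1$ and of the numbers
$\epsilon_h^k\epsilon_v^\ell\lambda^{-k-\ell}\mu_i$ for $k\geq1$, $\ell\geq0$ and
$1\leq i\leq2g-2$.
\end{thm}
\begin{proof}
Signs appear in~\eqref{eq:lift} and~\eqref{eq:diagonal}, and $T^*$ now acts by
$\epsilon_h\epsilon_v\cT$ on $\Omega^2$ and by $\epsilon_h\epsilon_v$ on $H^2(M)$.
Replacing $A$ by $-A$ changes neither $V_r^s$ and $V_r^u$, nor $r$-hyperbolicity
(conjugate by $v_n\mapsto(-1)^nv_n$). So Propositions~\ref{prop:deRham},
\ref{prop:induction} and~\ref{prop:correlations} and the
equality~\eqref{eq:euler} hold with the same proofs.

To solve~\eqref{eq:euler}, work in the ring of formal sums
$\sum_{\alpha\neq0}n_\alpha\{\alpha\}$ with integer coefficients that have finitely
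many terms outside any neighborhood of $0$, with the product
$\{\alpha\}\{\beta\}=\{\alpha\beta\}$. Put $a=\{\epsilon_h\lambda\}$,
$b=\{\epsilon_v\lambda^{-1}\}$, $X=\sum_i\{\mu_i\}$ and
$D=\sum d(\alpha)\{\alpha\}$. Then~\eqref{eq:euler} reads
\[
  D-(a+b)D+abD=1-(a+b+X)+ab,
\]
that is, $(a-1)(1-b)(D-1)=X$. The inverses of $a-1$ and $1-b$ in this ring are
$\sum_{k\geq1}a^{-k}$ and $\sum_{\ell\geq0}b^\ell$. Therefore
\begin{equation}
\label{eq:D}
  D=1+X\sum_{k\geq1,\ \ell\geq0}a^{-k}b^\ell.\qedhere
\end{equation}
\end{proof}

\subsection{Non-orientable foliations}
Now let $T$ be a linear pseudo-Anosov map of a half-translation surface
$(M,\Sigma)$, in which the changes of charts are of the form $z\mapsto\pm z+c$.
Assume that the foliations are not orientable. Their orientation double cover
$\bar M$ is a connected translation surface, with the preimage of $\Sigma$ as its
singular set. Its deck involution $\iota$ has derivative $-\mathrm{Id}$. Choose a
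lift $\bar T$ of $T$. It commutes with $\iota$, and has signs
$\epsilon_h,\epsilon_v$ as above. Split $H^1(\bar M)$ into its even and odd parts
under $\iota^*$. Denote the eigenvalues of $\bar T^*$ by $\mu_i^+$ on the even part,
and by $\epsilon_h\lambda$, $\epsilon_v\lambda^{-1}$ and $\mu_i^-$ on the odd part.

\begin{thm}
The Ruelle spectrum of $T$ on $C_c^\infty(M-\Sigma)$, listed with multiplicities,
consists of $1$, of the numbers
$\epsilon_h^k\epsilon_v^\ell\lambda^{-k-\ell}\mu_i^+$ with $k+\ell$ even, and of the
numbers $\epsilon_h^k\epsilon_v^\ell\lambda^{-k-\ell}\mu_i^-$ with $k+\ell$ odd,
where $k\geq1$ and $\ell\geq0$.
\end{thm}
\begin{proof}
Apply the previous constructions to $\bar T$. The involution $\iota^*$ is bounded
on all our spaces. It commutes with $\bar T^*$ and with the arrows of
Proposition~\ref{prop:deRham}, hence also with the projections $\Pi_\alpha$. Test
functions on $M-\Sigma$ are the even test functions on the cover. They are mapped by
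$\Pi_\alpha$ onto the even part of $E_\alpha$, and they separate its elements. As in
Proposition~\ref{prop:correlations}, it follows that $T$ has a Ruelle spectrum, in
which the multiplicity of $\alpha$ is the dimension of this even part.

The equality~\eqref{eq:euler} holds separately for even and odd parts. To record
parity, adjoin to the ring of formal sums a symbol $s$ with $s^2=1$, and give odd
generalized eigenspaces the weight $s$. Since $\dd x$ and $\dd y$ are odd, the
computation in Theorem~\ref{thm:signs} applies with $sa$, $sb$ and $X^++sX^-$ in
place of $a$, $b$ and $X$, where $X^\pm=\sum_i\{\mu_i^\pm\}$.
Formula~\eqref{eq:D} becomes
\[
  D=1+(X^++sX^-)\sum_{k\geq1,\ \ell\geq0}s^{k+\ell}a^{-k}b^\ell,
\]
and the coefficient of $s^0$ is the announced list.
\end{proof}

\end{document}
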